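# Steady Euler flows in a punctured disk: the Hamel–Nadirashvili conjecture and the critical singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Nadirashvili conjectured that a bounded steady Euler flow without stagnation points in a disk punctured at $z$ is circular, and that $z$ is the centre. We prove this for $C^1$ flows, with boundedness relaxed to $|v|=o(|x-z|^{-1/2})$ or to $v\in L^4$. These conditions are sharp: for every off-centre $z$ we construct a stagnation-free flow with $|v|\asymp|x-z|^{-1/2}$. Rigidity follows from an inequality for the forces on the punctures, which allows several punctures, arbitrary growth and arbitrary stagnation sets.

## 1. Introduction

Let $D\subset\mathbb R^2$ be the open unit disk and let $Z\subset D$ be finite, possibly empty. A *flow in $D\setminus Z$* is a field $v\in C^1(\overline D\setminus Z)$ such that, for some $P\in C^1(D\setminus Z)$,
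$$v\cdot\nabla v=-\nabla P,\quad \operatorname{div}v=0\quad\text{in }D\setminus Z,\qquad v\cdot n=0\quad\text{on }\partial D .$$
It is *circular* if $v=V(|x|)\,x^\perp/|x|$, where $x^\perp=(-x_2,x_1)$. A *stagnation point* is a zero of $v$. A *closed streamline* is a nonconstant periodic orbit of $v$ in $D\setminus Z$.

Hamel and Nadirashvili [HN, Conjecture 1.12] conjectured that if $v\in C^2(\overline D\setminus\{z\})$ is a bounded flow with no zeros in $\overline D\setminus\{z\}$, then $z=0$ and $v$ is circular.

### Previous results

* Hamel and Nadirashvili [HN, Theorem 1.5] treated the case where $z=0$ is assumed. A $C^2$ flow without zeros in $D\setminus\{0\}$ is circular if $v\not\equiv0$ on $\partial D$ and $\int_{\partial B_r(0)}|v\cdot n|\to0$ as $r\to0$.
* Wang and Zhan [WZ1] proved that a flow $v\in C^2(\overline D)$ with exactly one stagnation point in $D$ is circular.
* Wang and Zhan [WZ2, Theorem 1.1] then proved the conjecture, allowing stagnation on $\partial D$, under the extra assumption that the vorticity lies in $L^1(D)$. They asked whether this assumption can be removed. To my knowledge this is the best previous result on the conjecture.

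Related rigidity theorems assume a sign condition on the vorticity [GPSY, FWZ, FWXZ], or laminar flow in an annulus or a periodic channel [DN, GXX]. They concern flows without point singularities.

### New results

The *force* on a puncture $z\in Z$ is
$$F(z)=-\int_{\partial B_r(z)}\big(Pn+(v\cdot n)v\big)\,ds ,$$
where $n$ points away from $z$. Since $\operatorname{div}(v\otimes v+PI)=0$, any small $C^1$ Jordan curve around $z$ gives the same value.

**Theorem 1.** *Let $v$ be a flow in $D\setminus\{z\}$ with no zeros in $D\setminus\{z\}$.*

*(a) If*
$$\liminf_{r\to0}\ \frac1r\int_{r<|x-z|<2r}|v|^2\,dx=0,\tag{1.1}$$
*then $z=0$ and $v$ is circular. This applies if $v$ is bounded, if $|v|=o(|x-z|^{-1/2})$, or if $v\in L^4(D)$.*

*(b) Assume only that*
$$\liminf_{r\to0}\int_{\partial B_r(z)}|v\cdot n|\,ds=0.\tag{1.2}$$
*Then the statements "$z=0$", "$F(z)=0$" and "$v$ is circular" are equivalent. If they fail, then $z\cdot F(z)>0$.*

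Part (a) proves the conjecture and answers the question in [WZ2]. Theorem 1 contains all three results listed above, and it needs one derivative less.

**Theorem 2 (sharpness).** *For every $z\in D\setminus\{0\}$ there are a flow $v\in C^\infty(\overline D\setminus\{z\})$ and constants $0<c<C$ such that*
$$c\,|x-z|^{-1/2}\le|v(x)|\le C\,|x-z|^{-1/2}\qquad\text{on }\overline D\setminus\{z\}.$$
*Its vorticity is nonnegative and integrable.*

Thus in Theorem 1(a) one cannot replace $o$ by $O$, nor $L^4$ by weak $L^4$ or by any $L^p$ with $p<4$.

Theorem 1 comes from a result with no hypothesis on growth or on stagnation points. Call $z\in Z$ *encircled* if every neighbourhood of $z$ contains a closed streamline surrounding $z$.

**Theorem 3.** *Let $v$ be a flow in $D\setminus Z$. Suppose that each point of $Z$ is encircled and that all closed streamlines have the same orientation. Then*
$$\sum_{z\in Z}z\cdot F(z)\ge0.\tag{1.3}$$
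*Equality holds if and only if each point of $\mathcal R=\{x\in D\setminus Z:v(x)\ne0\}$ lies on a closed streamline that is a circle on which $|v|$ is constant. If equality holds and $\mathcal R$ is connected and dense in $D$, then $v$ is circular and $Z\subset\{0\}$.*

When $Z=\emptyset$, equality is automatic. This extends [WZ1] from one stagnation point to any finite number.

**Corollary 4.** *A flow $v\in C^1(\overline D)$ with finitely many stagnation points in $D$ is circular, unless its stream function has both a local maximum and a local minimum in $D$.*

The exception is necessary, as the Dirichlet eigenfunction $J_1(j_{1,1}r)\cos\theta$ shows.

### Method

We slide each horizontal chord of a superlevel set of the stream function with velocity $-\varphi(m)$, where $m$ is the abscissa of its midpoint. The choice $\varphi(m)=m$ is Brock's continuous Steiner symmetrization [B], used in [WZ1, WZ2, FWZ]. A unit-speed variant appears in [CHVY].

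We prove directly an infinitesimal inequality valid for every nondecreasing $\varphi$ with $\varphi(0)=0$. We then take $\varphi$ constant near the abscissa of each puncture. A neighbourhood of the puncture is translated rigidly, so it contributes only through $F(z)$, whatever the vorticity does there. As in [GPSY, GXX], Sard's theorem lets us work with closed streamlines only.

## 2. A chord inequality

Let $w\in C^2(\overline D)$. A *chord* of $w$ at level $t$ is a horizontal segment $[a,b]\subset D$, with left end $a$, such that
$$w(a)=w(b)=t,\qquad w>t\ \text{ on }(a,b),\qquad \partial_1w(a)>0>\partial_1w(b).$$
Let $U=U(w)$ be the set of ends of chords. Each $x\in U$ is an end of exactly one chord, whose other end we call $x^*$. With $R(\xi_1,\xi_2)=(-\xi_1,\xi_2)$, put
$$m(x)=\tfrac12(x_1+x_1^*),\qquad Q(x)=|\nabla w(x^*)-R\nabla w(x)|^2 .$$
Both functions take the same value at $x$ and $x^*$.

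By the implicit function theorem, $U$ is open and $x\mapsto x^*$ is $C^1$. Also, if $w_j\to w$ in $C^1$ and $x\in U(w)$, then $x\in U(w_j)$ for large $j$, and the corresponding other ends converge to $x^*$. Differentiating $w(2m(x)-x_1,x_2)=w(x)$ gives
$$Q(x)=4\,|\partial_1w(x^*)|^2\,|\nabla m(x)|^2.\tag{2.1}$$

By Sard's theorem on each horizontal line, $U$ contains almost every point of $\{w>\max_{\partial D}w,\ \partial_1w\ne0\}$. The change of variables $(y,t)=(x_2,w(x))$ gives
$$\int_U f\,|\partial_1w|\,dx=\iint\sum\big(f(a)+f(b)\big)\,dt\,dy,\qquad \int_U f\,\partial_1w\,dx=\iint\sum[f]\,dt\,dy.\tag{2.2}$$
Here $[f]=f(a)-f(b)$, and the sums run over the chords at height $y$ and level $t$.

**Proposition 5.** *Let $w\in C^2(\overline D)$ satisfy $w\ge0$ in $D$ and $w=0$ on $\partial D$. Let $\varphi\in C^1(\mathbb R)$ be nondecreasing with $\varphi(0)=0$. Then*
$$\frac14\int_U\varphi'(m)\,Q\,dx\le\int_U\varphi(m)\,\partial_1w\,\Delta w\,dx .$$

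*Proof.* Let $\delta>0$. Let $\eta\in C^1(\mathbb R)$ be nondecreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. In Steps 1–3 we show that every polynomial $p$ with $p<\delta$ on $\partial D$ satisfies
$$\frac14\int_{U}\eta(p)\varphi'(m)Q\le\int_{U}\varphi(m)\,\partial_1p\,\Big(\eta(p)\Delta p+\tfrac12\eta'(p)|\nabla p|^2\Big).\tag{2.3}$$
In these steps $U$, $m$ and $Q$ refer to $p$.

**Step 1: a local identity.** Locally, each end of a chord is a smooth function of $(y,t)$. For a function evaluated at that end,
$$\partial_t=\frac{1}{\partial_1p}\,\partial_1,\qquad \partial_y=\partial_2-\frac{\partial_2p}{\partial_1p}\,\partial_1 .$$
With $E=\frac12|\nabla p|^2$, this gives $\partial_tE+\partial_y(\partial_2p)=\Delta p$.

Write $\nabla p(a)=(\alpha,\beta)$ and $\nabla p(b)=(-\tilde\alpha,\tilde\beta)$, so that $\alpha,\tilde\alpha>0$. Then
$$2\partial_tm=\frac1\alpha-\frac1{\tilde\alpha},\qquad 2\partial_ym=\frac{\tilde\beta}{\tilde\alpha}-\frac\beta\alpha,\qquad Q=(\alpha-\tilde\alpha)^2+(\beta-\tilde\beta)^2 .$$
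Expanding, we find
$$[E]\,\partial_tm+[\partial_2p]\,\partial_ym=-\frac14\Big(\frac1\alpha+\frac1{\tilde\alpha}\Big)Q .$$

Define
$$X(y,t)=\eta(t)\sum\varphi(m)[E],\qquad Y(y,t)=\eta(t)\sum\varphi(m)[\partial_2p].$$
The sums have at most $\deg p$ terms, so $X$ and $Y$ are bounded. They vanish for $t\le\delta$, for large $t$, and for $|y|$ near $1$. Suppose $t>\delta$ is not a critical value of $p(\cdot,y)$ on the section of $D$ at height $y$. Then $X$ and $Y$ are $C^1$ near $(y,t)$, and
$$\partial_tX+\partial_yY=\sum\Big\{\eta\,\varphi(m)[\Delta p]+\eta'\varphi(m)[E]-\frac14\eta\,\varphi'(m)\Big(\frac1\alpha+\frac1{\tilde\alpha}\Big)Q\Big\}.\tag{2.4}$$
By (2.2), the right side is integrable, and (2.3) says exactly that its integral is nonnegative.

**Step 2: the jumps have a sign.** The set $K=\{x\in D:p\ge\delta,\ \partial_1p=0\}$ is semialgebraic. It meets each horizontal line in a finite set, because $p<\delta$ on $\partial D$. By $C^1$ cell decomposition [vdD, Chapters 3 and 7], we can remove finitely many points from $(-1,1)$ so that over each remaining interval:

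* $K$ is a finite union of $C^1$ graphs $x_1=c_j(y)$;
* any two of the functions $\delta$ and $p(c_j(y),y)$ are either identical or nowhere equal.

List these functions as $\delta=\tau_0<\tau_1<\dots<\tau_N$. Fix $y$ in the interval and $\tau=\tau_i$ with $i\ge1$. By the chain rule, $\tau'(y)=\partial_2p$ at every point of $K$ with height $y$ and level $\tau(y)$. So
$$H=\tfrac12|\nabla p-(0,\tau'(y))|^2$$
vanishes at all such points. Moreover, at height $y$ we have $X-\tau'Y=\eta\sum\varphi(m)[H]$. We claim that
$$\ell_i(y):=(X-\tau'Y)(y,\tau(y)+)-(X-\tau'Y)(y,\tau(y)-)\le0.\tag{2.5}$$

Consider a component $I$ of $\{p(\cdot,y)\ge\tau(y)\}$ in the section of $D$. As $t\uparrow\tau(y)$, exactly one chord decreases to $I$. If $I$ is a point, it contributes nothing to $\ell_i$.

Otherwise, let $q_0,\dots,q_k$ be the points of $I$ where $p=\tau(y)$, from left to right. As $t\downarrow\tau(y)$, the chords inside $I$ increase to the $k$ segments $[q_{l-1},q_l]$. Let $m_l$ and $m_I$ be the abscissae of the midpoints of these segments and of $I$. The points $q_1,\dots,q_{k-1}$ lie in $K$, so $H$ vanishes there. The contribution of $I$ to $\ell_i$ is therefore
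$$\eta(\tau)\Big\{\big(\varphi(m_1)-\varphi(m_I)\big)H(q_0)+\big(\varphi(m_I)-\varphi(m_k)\big)H(q_k)\Big\}.$$
This is nonpositive, since $m_1\le m_I\le m_k$ and $H\ge0$. This proves (2.5).

**Step 3: integration.** Put $\Lambda(y)=\int Y(y,t)\,dt$. For each $y_0$, the function $Y(\cdot,t)$ is continuous at $y_0$ for all but finitely many $t$. Hence $\Lambda$ is continuous on $(-1,1)$. It vanishes near $\pm1$.

Let $[y_0,y_1]$ lie in one of the intervals of Step 2, and let $\tau_{N+1}$ be a large constant. Apply Green's formula on the regions
$$y_0\le y\le y_1,\qquad \tau_i(y)+\epsilon\le t\le\tau_{i+1}(y)-\epsilon\qquad(0\le i\le N).$$
Summing and letting $\epsilon\to0$, we obtain by dominated convergence
$$\int_{y_0}^{y_1}\!\!\int(\partial_tX+\partial_yY)\,dt\,dy=\Lambda(y_1)-\Lambda(y_0)-\sum_{i=1}^N\int_{y_0}^{y_1}\ell_i\,dy\ \ge\ \Lambda(y_1)-\Lambda(y_0),$$
where the integrand on the left is the pointwise expression (2.4). Let $[y_0,y_1]$ exhaust the interval, and sum over the intervals. The terms in $\Lambda$ cancel, and (2.3) follows.

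**Step 4: approximation.** Take polynomials $p_j\to w$ in $C^2(\overline D)$. For large $j$ we have $p_j<\delta$ on $\partial D$. Extend the integrands of (2.3) by zero outside $U(p_j)$. They are uniformly bounded, and on $U(w)$ they converge pointwise to the corresponding integrands for $w$.

At almost every other point, either $\partial_1w=0$ or $w\le\delta$, so the right integrand tends to $0$. Fatou's lemma on the left and dominated convergence on the right give (2.3) with $w$ in place of $p$.

**Step 5: the limit $\delta\to0$.** Interior zeros of $w$ are critical points, so $w>0$ on $U$ and $\eta(w)\to1$ there. The function $\eta'(w)|\nabla w|^2$ is nonnegative and supported in $\{w\le2\delta\}$, and
$$\int_D\eta'(w)|\nabla w|^2=-\int_D\eta(w)\Delta w\le\|\Delta w\|_{L^1}.$$
It therefore suffices to show that $\limsup_j\varphi(m(x^j))\,\partial_1w(x^j)\le0$ whenever $x^j\in U$ and $w(x^j)\to0$.

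We may assume that $x^j\to\bar x$. If $\partial_1w(\bar x)=0$, the claim is clear. If $\partial_1w(\bar x)>0$, then $\bar x$ lies on the left half of $\partial D$, because $w\ge0=w(\bar x)$. The other ends $(x^j)^*$ lie in $D$ at the same heights as the $x^j$, so $\limsup m(x^j)\le0$. Hence $\limsup\varphi(m(x^j))\le0$. The case $\partial_1w(\bar x)<0$ is symmetric. ∎

## 3. Proof of Theorem 3

### 3.1. The stream function

The flux of $v$ through a closed streamline is zero, and each puncture is encircled. Hence $v=\nabla^\perp u=(-\partial_2u,\partial_1u)$ for some $u\in C^2(\overline D\setminus Z)$ with $u=0$ on $\partial D$. Replacing $v$ by $-v$ if necessary, we assume that all closed streamlines are clockwise. Equivalently, $\nabla u$ points inward along each of them.

The Euler equation reads $\nabla(P+\frac12|v|^2)=\Delta u\,\nabla u$. Near a point where $\nabla u\neq0$, it follows that $P+\frac12|v|^2=\Gamma(u)$ for some $\Gamma\in C^1$, and that $\Delta u=\Gamma'(u)$. So both $P+\frac12|v|^2$ and $\Delta u$ are constant on each closed streamline. In particular, for a small closed streamline $\gamma$ around $z\in Z$,
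$$F(z)=-\int_\gamma Pn\,ds=\frac12\int_\gamma|\nabla u|^2n\,ds.\tag{3.1}$$

Choose a closed streamline $\gamma_z$ around each $z\in Z$ so that the enclosed open regions $G_z$ have disjoint closures. We call these regions *caps*; they can be taken arbitrarily small. Put $G=\bigcup G_z$ and $t_z=u|_{\gamma_z}$.

Since $u>t_z$ just inside $\gamma_z$, a cutoff interpolating between $u$ and $t_z+1$ gives $w\in C^2(\overline D)$ with
$$w=u\ \text{ near }\overline D\setminus G,\qquad w>t_z\ \text{ in }G_z .$$

Call $t$ *good* if it is a regular value of $w$ different from $0$ and from every $t_z$. By Sard's theorem for $C^2$ functions of two variables, almost every $t$ is good. A good level set is a finite union of disjoint $C^2$ Jordan curves in $D$. Each of these curves either lies in $G$ or is a closed streamline in $D\setminus\overline G$.

**Lemma 6.** *We have $u\ge0$. If $\gamma$ is a closed streamline, then $u>u|_\gamma$ at every point of $D\setminus Z$ inside $\gamma$.*

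*Proof.* Let $x_0\in D\setminus Z$, and choose the caps so that $x_0\notin\overline G$. Let $t>u(x_0)$ be good. The component of $\{w<t\}$ containing $x_0$ cannot be relatively compact in $D$. If it were, its outer boundary would be a level curve surrounding $x_0$, hence not contained in $G$. It would then be a closed streamline along which $\nabla u$ points outward.

If $u(x_0)<0$, a good $t\in(u(x_0),0)$ contradicts this.

Now suppose that $x_0$ is inside $\gamma$ and $u(x_0)\le u|_\gamma$. Take a Jordan curve $\gamma'$ just inside $\gamma$, surrounding $x_0$, on which $u>u|_\gamma$. Choose caps that also avoid $\gamma'$. A good $t\in(u|_\gamma,\min_{\gamma'}u)$ gives the same contradiction. ∎

In particular $w\ge0$, so Proposition 5 applies to $w$.

Define chords of $u$ as in Section 2, with ends outside $Z$ and with the convention $u=+\infty$ on $Z$. A segment with both ends outside $\overline G$ is a chord of $u$ if and only if it is a chord of $w$. Indeed, if such a chord of either function meets $G_z$, then it crosses $\gamma_z$. Its level is then less than $t_z$, while both functions exceed $t_z$ in $G_z$.

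Since the caps can be arbitrarily small, $U(u)$ is open. On it, $m$ is $C^1$, $Q$ is continuous, and (2.1) holds for $u$.

### 3.2. The inequality

Let $\varphi$ be as in Proposition 5, and constant near the abscissa $z_1$ of each $z\in Z$. Take the caps so small that $\varphi(x_1)=\varphi(z_1)$ for $x\in G_z$. We compute $\int_{U(w)}\varphi(m)\,\partial_1w\,\Delta w$.

*Inside the caps.* A chord of $w$ with an end in $G_z$ has level greater than $t_z$, so it lies in $G_z$. Thus $\varphi(m)=\varphi(z_1)$ on $U(w)\cap G_z$. This set contains almost every point of $G_z$ where $\partial_1w\neq0$. Since $\nabla w$ is normal to $\gamma_z$, formula (3.1) shows that $G_z$ contributes
$$\varphi(z_1)\int_{G_z}\partial_1w\,\Delta w=\varphi(z_1)\int_{\gamma_z}\Big(\partial_1w\,\partial_nw-\frac12|\nabla w|^2n_1\Big)ds=\varphi(z_1)F_1(z).$$

*Outside the caps.* Consider a chord $[a,b]$ at a good level, with ends outside $G$. The point $a$ lies on a closed streamline $\gamma$. The chord enters the inside of $\gamma$ and cannot meet $\gamma$ before $b$. By Lemma 6, $b$ is not inside $\gamma$, so $b\in\gamma$. Hence $[\Delta w]=0$, and by (2.2) the set $U(w)\setminus G$ contributes zero.

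Now apply Proposition 5, keep on the left only the chords with both ends outside $\overline G$, and shrink the caps. By Fatou's lemma,
$$\frac14\int_{U(u)}\varphi'(m)\,Q\le\sum_{z\in Z}\varphi(z_1)F_1(z).$$

Take $\varphi_j(s)=\int_0^s\chi_j$, where $\chi_j:\mathbb R\to[0,1]$ is continuous, vanishes near each $z_1$, and tends to $1$ at all other points. By (2.1), $Q=0$ almost everywhere on each set $\{m=z_1\}$. Fatou's lemma therefore gives $\frac14\int_{U(u)}Q\le\sum z_1F_1(z)$.

The hypotheses are invariant under rotation. So for every unit vector $e$,
$$\frac14\int_{U_e}|\nabla u(x^*)-R_e\nabla u(x)|^2\,dx\le\sum_{z\in Z}(z\cdot e)\,(F(z)\cdot e).\tag{3.2}$$
Here $U_e$ and $x^*$ refer to chords of $u$ parallel to $e$, and $R_e\xi=\xi-2(\xi\cdot e)e$. Adding (3.2) for $e$ and $e^\perp$ proves (1.3).

### 3.3. The case of equality

If the closed streamlines are circles on which the speed is constant, then every $F(z)$ vanishes by (3.1), so equality holds.

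Conversely, assume equality in (1.3). Then the left side of (3.2) vanishes for every $e$. By continuity,
$$\nabla u(b)=R_e\nabla u(a)\quad\text{for every chord }[a,b]\text{ of }u\text{ in any direction }e.\tag{3.3}$$

*Every closed streamline $\gamma$ is a circle with constant speed.* Let $B$ be a largest open disk inside $\gamma$. Then $\gamma\cap\partial B$ contains at least two points, since otherwise $B$ could be moved and enlarged. Given $b\in\gamma\cap\partial B$, choose another point $a$ of this set.

The curve $\gamma$ is tangent to $\partial B$ at $a$ and $b$. So the segment $(a,b)$ lies inside $\gamma$ and is transversal to $\gamma$ at both ends. The same is true of $(a,x)$ for $x\in\gamma$ near $b$. By Lemma 6, these segments are chords. Put
$$h(x)=\frac{\nabla u(a)\cdot(x-a)}{|x-a|^2}.$$
For $x\in\gamma$ near $b$, (3.3) says that $\nabla u(x)=|x-a|^2\nabla h(x)$. Hence $h$ is constant along $\gamma$ near $b$.

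The level set of $h$ through $b$ is $\partial B\setminus\{a\}$. Thus $\gamma\cap\partial B$ is both open and closed in $\gamma$, and $\gamma=\partial B$. By (3.3), $|\nabla u|$ is constant on $\gamma$.

*Every $x_0\in\mathcal R$ lies on a closed streamline.* Since $u\ge0$ and $\nabla u(x_0)\neq0$, we have $u(x_0)>0$. Choose caps with $x_0\notin\overline G$, and points $x^j\to x_0$ at good levels. For large $j$, the point $x^j$ lies on a circle $C_j\subset D\setminus\overline G$ on which $u$ and $|\nabla u|$ are constant.

The radii are bounded below, because $\nabla u$ takes opposite values at antipodal points of $C_j$ and $\nabla u(x_0)\ne0$. So a subsequence converges to a circle $C\subset\overline D\setminus G$ through $x_0$. On $C$ we have $u=u(x_0)>0$ and $|\nabla u|=|\nabla u(x_0)|>0$. Hence $C\subset D$, and $C$ is a closed streamline.

*The centre is locally constant on $\mathcal R$.* The level curves near $C$ are circles, with centre $c(t)$, radius $\varrho(t)$ and speed $s(t)>0$. They meet three fixed transversals to $C$ at points that are $C^1$ functions of $t$, so $c$ and $\varrho$ are $C^1$. Differentiating $u(c(t)+\varrho(t)n)=t$ gives
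$$-s(t)\big(c'(t)\cdot n+\varrho'(t)\big)=1\quad\text{for all unit vectors }n.$$
Hence $c'=0$.

Finally, let $\mathcal R$ be connected and dense. Then all the circles have one centre $c$. They lie in $D$, so $|x-c|+|c|\le1$ on $\mathcal R$, and hence on $\overline D$. This forces $c=0$. Thus $v\cdot x=0$ everywhere, $u$ is radial, and $v$ is circular. Each $z\in Z$ is surrounded by arbitrarily small circles centred at $0$, so $z=0$. ∎

## 4. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1(b).** We first describe the streamlines, much as in [HN]. The flux around $z$ equals the flux through $\partial D$, which is zero. So $v=\nabla^\perp u$ with $u=0$ on $\partial D$. Since $u$ has no critical points in $D\setminus\{z\}$, it has no local extrema there.

By (1.2), the oscillation of $u$ on $\partial B_{r_k}(z)$ tends to $0$ for some sequence $r_k\downarrow0$. After passing to a subsequence and possibly changing the sign of $v$, the values of $u$ on these circles converge uniformly to some $M\in[0,\infty]$.

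On the annulus between two consecutive circles, $u$ attains its extrema on the boundary. Hence $u(x)\to M$ as $x\to z$. The same argument on $\overline D\setminus B_{r_k}(z)$ gives $0\le u\le M$. As there are no local extrema, $0<u<M$ in $D\setminus\{z\}$.

For $0<t<M$, the set $\{u=t\}$ is thus a nonempty compact one-dimensional manifold in $D\setminus\{z\}$. Each of its components surrounds $z$, and there is only one component, since otherwise $u$ would have a local extremum. So $\{u=t\}$ is a closed streamline with $u>t$ inside. These curves are all the closed streamlines. They have the same orientation and shrink to $z$ as $t\uparrow M$.

Theorem 3 now applies with $\mathcal R=D\setminus\{z\}$. It gives $z\cdot F(z)\ge0$, and equality implies that $z=0$ and $v$ is circular. Equality holds if $z=0$ or if $F(z)=0$. Finally, if $v$ is circular, then $F(z)=0$ by (3.1). This proves (b).

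**Proof of Theorem 1(a).** By (1.1), $\int_{\partial B_{r_k}(z)}|v|^2\,ds\to0$ for some sequence $r_k\to0$. So (1.2) holds, and it remains to show that $F(z)=0$.

Fix a unit vector $e$. Let $\lambda$ be the affine function with $\lambda(z)=0$ and $\nabla^\perp\lambda=e$. Let $\chi\in C_c^\infty(B_2(0))$ equal $1$ near $\overline{B_1(0)}$, and put
$$\xi=\nabla^\perp\Big(\chi\Big(\frac{x-z}r\Big)\lambda(x)\Big).$$
Then $\operatorname{div}\xi=0$ and $|\nabla\xi|\le C/r$. Moreover, $\xi=e$ on $\partial B_r(z)$ and $\xi=0$ on $\partial B_{2r}(z)$. Integrating the identity
$$\operatorname{div}\big((v\otimes v+PI)\xi\big)=v\otimes v:\nabla\xi$$
over the annulus gives
$$|F(z)\cdot e|\le\frac Cr\int_{r<|x-z|<2r}|v|^2\,dx .$$
By (1.1), $F(z)=0$.

Condition (1.1) clearly holds if $|v|=o(|x-z|^{-1/2})$. For $v\in L^4(D)$ it follows from the Cauchy–Schwarz inequality. ∎

**Proof of Corollary 4.** Here $Z=\emptyset$, and $\mathcal R$ is connected and dense. If $v$ is not circular, Theorem 3 shows that closed streamlines of both orientations exist. The stream function has a local maximum inside a clockwise one and a local minimum inside a counterclockwise one. ∎

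## 5. Proof of Theorem 2

We replace the core of an off-centre point vortex by a perturbation of a homogeneous flow with elliptical streamlines. Identify $\mathbb R^2$ with $\mathbb C$, and rotate so that $z\in(0,1)$. Write $\zeta=re^{i\theta}$ and $\tau=\log r$.

### 5.1. Reduction

Fix a smooth nondecreasing function $\sigma$ on $(0,\infty)$ with $\sigma=\frac12r^{1/2}$ for $r\le\frac14$ and $\sigma=1$ for $r\ge\frac12$. Put
$$\Psi(r)=\int_0^r\sigma(s)\,\frac{ds}s,$$
and define $g\in C^\infty(0,\infty)$ by $g(\Psi)=\Delta\Psi=\sigma'/r$. Then
$$g\ge0,\qquad g(s)=\tfrac14s^{-3}\ \text{ for }s\le\tfrac12,\qquad g(s)=0\ \text{ for }s\ge\Psi(\tfrac12).$$

For $|\epsilon|<1$ let
$$\kappa_\epsilon(\theta)=(1-\epsilon^2)^{-1/4}(1+\epsilon\cos\theta)^{1/2}.$$
Direct differentiation gives $\kappa_\epsilon''+\frac14\kappa_\epsilon=\frac14\kappa_\epsilon^{-3}$. So $r^{1/2}\kappa_\epsilon$ solves $\Delta\psi=\frac14\psi^{-3}$. These homogeneous solutions are known; see Luo and Shvydkoy [LS].

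For $\rho>0$, the map
$$T(\zeta)=\frac{\rho\zeta+z}{1+z\rho\zeta}$$
sends $B_{1/\rho}=B_{1/\rho}(0)$ conformally onto $D$, with $T(0)=z$. We have $|T'|^2=\rho^2(1-z^2)^2J$, where $J=|1+z\rho\zeta|^{-4}$.

It suffices to find, for one $\rho>0$, a positive $\psi\in C^\infty(\overline{B_{1/\rho}}\setminus\{0\})$ such that
$$\Delta\psi=J\,g(\psi),\qquad\psi\text{ is constant on }\partial B_{1/\rho},\qquad\psi\asymp r^{1/2},\qquad|\nabla\psi|\asymp r^{-1/2}.\tag{5.1}$$
Indeed, $u=\psi\circ T^{-1}$ then solves $\Delta u=\Gamma'(u)$, where $\Gamma'=\rho^{-2}(1-z^2)^{-2}g$. So $v=\nabla^\perp u$ is a flow with pressure $\Gamma(u)-\frac12|\nabla u|^2$, and it obeys the stated bounds. Its vorticity is nonnegative and $O(|x-z|^{-3/2})$, hence integrable.

We look for $\psi=\sum_{k\ge0}\psi_k(r)\cos k\theta$. We first solve the equation for $0<r\le1$, with the boundary conditions
$$\psi_k'(1)+k\,\frac{1+\rho^{2k}}{1-\rho^{2k}}\,\psi_k(1)=0\qquad(k\ge1).\tag{5.2}$$
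We then extend $\psi$ to $1\le r\le1/\rho$ by the harmonic function
$$\psi_0(1)+\psi_0'(1)\log r+\sum_{k\ge1}\psi_k(1)\,\frac{r^{-k}-\rho^{2k}r^k}{1-\rho^{2k}}\cos k\theta.\tag{5.3}$$
This function is constant on $r=1/\rho$, and (5.2) makes the extension $C^1$ across $r=1$.

### 5.2. The nonlinear map

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathcal H^j$ be the space of functions of $(\tau,\theta)$ in $H^j((-\infty,0)\times\mathbb T)$ that are even in $\theta$. Then $\mathcal H^2$ is a Banach algebra, and $\mathcal H^4$ embeds in the space of $C^2$ functions with bounded derivatives up to order two. Let $\mathcal B$ be the closed span of $\{\cos k\theta\}_{k\ge1}$ in $H^{5/2}(\mathbb T)$.

For small $(h,\epsilon,\rho)\in\mathcal H^4\times\mathbb R\times\mathbb R$, put
$$\psi=\Psi+r^{1/2}(\kappa_\epsilon-1)+rh.\tag{5.4}$$
Define $\mathcal N=(\mathcal N_1,\mathcal N_2)$ as follows. Set $\mathcal N_1=r\,(\Delta\psi-Jg(\psi))$, and let $\mathcal N_2$ be the cosine series whose coefficients are the left sides of (5.2). Then $\mathcal N(0,0,0)=0$.

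We check that $\mathcal N$ is a $C^1$ map into $\mathcal H^2\times\mathcal B$ near the origin. For $\mathcal N_2$ this follows from the trace theorem, because $(1+\rho^{2k})/(1-\rho^{2k})$ is smooth in $|\rho|\le\frac12$, uniformly in $k$. For $\mathcal N_1$ on $\frac1{16}\le r\le1$, it follows from the smoothness of $g$.

For $r\le\frac18$ we have $\psi=r^{1/2}(\kappa_\epsilon+r^{1/2}h)\in(0,\frac12)$, and therefore
$$\mathcal N_1=\big((\partial_\tau+1)^2+\partial_\theta^2\big)h+\frac{1-J}{4r^{1/2}\kappa_\epsilon^{3}}+\frac34Jh\int_0^1(\kappa_\epsilon+s\,r^{1/2}h)^{-4}\,ds .$$
The function $1-J$ and its derivatives in $(\tau,\theta,\rho)$ are $O(e^\tau)$. So the second term is a smooth function of $(\epsilon,\rho)$ with values in $\mathcal H^2$. The third term is a convergent power series in $h$ in the algebra $\mathcal H^2$, without constant term, and it depends smoothly on $(\epsilon,\rho)$. Hence $\mathcal N$ is $C^1$.

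### 5.3. The linearization is invertible

Put $f=rh+\frac\epsilon2r^{1/2}\cos\theta=\sum_k f_k(\tau)\cos k\theta$. The derivative of $\mathcal N$ in $(h,\epsilon)$ at the origin is
$$L_W(h,\epsilon)=\Big(r^{-1}(f_{\tau\tau}+f_{\theta\theta}-Wf),\ \sum_{k\ge1}\big(f_k'(0)+kf_k(0)\big)\cos k\theta\Big),$$
where $W=r^2g'(\Psi)$. Since $W=-\frac34$ for $r\le\frac14$, the operator $L_W-L_{-3/4}$ is compact by Rellich's theorem.

*The operator $L_{-3/4}:\mathcal H^4\times\mathbb R\to\mathcal H^2\times\mathcal B$ is an isomorphism.* Its first component is
$$h_{\tau\tau}+2h_\tau+h_{\theta\theta}+\tfrac74h .$$
The symbol $\frac74-\xi^2-k^2+2i\xi$ has modulus comparable to $1+\xi^2+k^2$ on $\mathbb R\times\mathbb Z$. Extending the data to the full cylinder and taking Fourier transforms shows that the first component maps onto $\mathcal H^2$.

On the kernel of the first component we have $f_k''=(k^2-\frac34)f_k$. Since $h\in L^2$, this kernel consists of the functions
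$$f=\frac\epsilon2e^{\tau/2}\cos\theta+\sum_{k\ge2}c_ke^{\nu_k\tau}\cos k\theta,\qquad\nu_k=\sqrt{k^2-\tfrac34}>1,\qquad\sum k^7c_k^2<\infty.$$
The second component sends such an $f$ to
$$\frac{3\epsilon}4\cos\theta+\sum_{k\ge2}(\nu_k+k)\,c_k\cos k\theta .$$
This is a bijection from the kernel onto $\mathcal B$, which proves the claim. Hence $L_W$ is Fredholm of index zero.

*The operator $L_W$ is injective.* Suppose $L_W(h,\epsilon)=0$. Then $f_k''=(k^2+W)f_k$. As above, for $\tau\le\log\frac14$ we have
$$f_0=0,\qquad f_1=\tfrac\epsilon2e^{\tau/2},\qquad f_k=c_ke^{\nu_k\tau}\quad(k\ge2).$$
In particular $f_0\equiv0$.

Let $p(\tau)=\Psi'(e^\tau)>0$. Differentiating $\Delta\Psi=g(\Psi)$ gives $p''=(1+W)p$. Also, $p=e^{-\tau}$ near $\tau=0$, and $p=\frac12e^{-\tau/2}$ for $\tau\le\log\frac14$. For $k\ge1$, the quotient $q=f_k/p$ therefore satisfies
$$(p^2q')'=(k^2-1)p^2q,\qquad q'(0)=(1-k)\,q(0).$$

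For $k=1$ this gives $p^2q'\equiv0$. But $p^2q'=\epsilon/4$ for $\tau\le\log\frac14$. So $\epsilon=0$ and $f_1\equiv0$.

For $k\ge2$, integration by parts gives
$$\int_{-\infty}^0p^2\big(q'^2+(k^2-1)q^2\big)\,d\tau=(1-k)\,q(0)^2\le0,$$
so $f_k\equiv0$. Thus $L_W$ is injective, and hence an isomorphism.

### 5.4. Conclusion

By the implicit function theorem, for small $\rho>0$ the equation $\mathcal N(h,\epsilon,\rho)=0$ has a solution with $\|h\|_{\mathcal H^4}+|\epsilon|=O(\rho)$. By (5.4), the three functions
$$\psi-\Psi,\qquad r\,\partial_r\psi-\sigma,\qquad\partial_\theta\psi$$
are $O(\rho\,r^{1/2})$, uniformly for $0<r\le1$. On this range $\Psi\asymp\sigma\asymp r^{1/2}$. So the two-sided bounds in (5.1) hold there when $\rho$ is small.

On $1\le r\le1/\rho$, the extension (5.3) satisfies
$$|r\,\partial_r\psi-1|\le|\psi_0'(1)-1|+C\sum_{k\ge1}k\,|\psi_k(1)|=O(\rho).$$
So $\psi$ has no critical points there and increases with $r$. It therefore stays above $\Psi(\frac12)$, where $g$ vanishes, and the equation in (5.1) holds on this range too.

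Near $r=1$, the function $\psi$ is $C^1$ and harmonic on both sides, hence harmonic. The series (5.3) converges beyond $r=1/\rho$. Elliptic regularity then gives $\psi\in C^\infty(\overline{B_{1/\rho}}\setminus\{0\})$. Fixing one small $\rho>0$, we obtain (5.1), and Theorem 2 follows. ∎
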